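\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\core}{\mathcal{C}}
\newcommand{\Pauli}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bac}{B_{\mathrm{ac}}}
\newcommand{\Bs}{B_{\mathrm{s}}}
\renewcommand{\epsilon}{\varepsilon}
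\newcommand{\ipd}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}

\title{Counting Approximate Zero Modes of the Pauli Operator\\ for Arbitrary Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Omega\subset\R^2$ be any bounded open set and $A\in L^2_\loc(\Omega)$ any magnetic potential, with field $B=\Curl A$. Write $\N^\pm_{\Omega,tA}$ for the counting functions of the two spin components of the Dirichlet Pauli operator with potential $tA$. For every $\tau\ge0$ we prove that
\[
\lim_{t\to\infty}\frac1t\,\N^\pm_{\Omega,tA}\bigl(\kappa(t)e^{-2\tau t}\bigr)
=\frac1{2\pi}\sup_{\chi\in C_0^\infty(\Omega),\;0\le\chi\le1}\Bigl(\pm\ipd B\chi-\frac\tau2\norm{\Delta\chi}_{L^1}\Bigr)
\]
whenever $\kappa(t)$ and $\log\kappa(t)$ are $o(t)$. The case $\tau=0$ gives Elton's formula for the number of approximate zero modes with no hypothesis on the field and down to the smallest possible energies. The case $\tau>0$ also yields the exponential decay rate of the ground state energy for fields which change sign. The operator is defined on the Erd\H{o}s--Vougalter core. This can be replaced by $C_0^\infty$ when $B\in L\log L$; we show that for the operator defined on $C_0^\infty$ the formula fails in $L\log^\gamma L$ for every $\gamma<1$.
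\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^2$ and a potential $A\in L^2_\loc(\Omega,\R^2)$. The magnetic field $B=\Curl A=\nabla_1A_2-\nabla_2A_1$ is a distribution on $\Omega$. Put $\nabla_\pm=\nabla_1\pm i\nabla_2$ and $P_{A,\pm}=-i\nabla_\pm-(A_1\pm iA_2)$. The Dirichlet Pauli operator is obtained by closing the form
\begin{equation}\label{form:eq}
\norm{P_{A,+}f_+}^2+\norm{P_{A,-}f_-}^2
\end{equation}
from a space of spinors with compact support in $\Omega$. If we start from $C_0^\infty(\Omega,\C^2)$, as in \cite{El}, we call the result $\Pauli^{\min}_{\Omega,A}$. If we start from all compactly supported spinors which have components in $\W(\Omega)=\bigcap_{q<2}W^{1,q}_\loc(\Omega)$ and make \eqref{form:eq} finite, we call it $\Pauli_{\Omega,A}$; this is the Dirichlet version of the operator of Erd\H{o}s and Vougalter \cite{EV}. The distinction only matters for very singular fields. By Lemma \ref{core:lem},
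\begin{equation}\label{same:eq}
\Pauli_{\Omega,A}=\Pauli^{\min}_{\Omega,A}\quad\text{if $B$ is locally in $L\log L$, or if $A\in L^p_\loc$ for some $p>2$.}
\end{equation}

Let $\N^\pm_{\Omega,A}(\lambda)$ be the dimension of the spectral subspace for $[0,\lambda)$ of the $\pm$ component of $\Pauli_{\Omega,A}$, and set $\N_{\Omega,A}=\N^+_{\Omega,A}+\N^-_{\Omega,A}$. The corresponding function for $\Pauli^{\min}_{\Omega,A}$ is $\N^{\min}_{\Omega,A}\le\N_{\Omega,A}$. (Using $[0,\lambda]$ instead would change none of the theorems below.) Elton \cite{El} proved the strong field formula
\begin{equation}\label{Elton:eq}
\lim_{t\to\infty}\frac1t\,\N_{\Omega,tA}(\lambda(t))=\frac1{2\pi}\abs B(\Omega)
\end{equation}
for $Ce^{-ct^\sigma}\le\lambda(t)=o(t)$ with $\sigma<1$, assuming that $B$ lies in $L\log L(\Omega)$ and is H\"older continuous on an open set of full measure. Here $\abs B(\Omega)=\int_\Omega\abs B$. Our aim is to remove the conditions on $B$ and to find what replaces \eqref{Elton:eq} at exponentially small energies.

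Let $\mathcal X=\{\chi\in C_0^\infty(\Omega):0\le\chi\le1\}$. For a real distribution $B$ set
\[
B_\pm(\Omega)=\sup_{\chi\in\mathcal X}\ipd{\pm B}\chi
\quad\text{and}\quad
\abs B(\Omega)=B_+(\Omega)+B_-(\Omega).
\]
For a measure these are the usual variations; $\abs B(\Omega)=\infty$ unless $B$ is a finite measure. For $\tau\ge0$ define
\begin{equation}\label{Phi:eq}
\Phi_\Omega(B,\tau)=\frac1{2\pi}\sup_{\chi\in\mathcal X}\Bigl(\ipd B\chi-\frac\tau2\norm{\Delta\chi}_{L^1}\Bigr)
=\frac1{2\pi}\min_{0\le u\le\tau}(B+\Delta u)_+(\Omega)\ \in[0,\infty].
\end{equation}
The minimum is over $u\in L^\infty(\Omega)$; the two expressions agree by Lemma \ref{dual:lem}. We can now state the main result.

\begin{thm}\label{main:thm}
Let $A\in L^2_\loc(\Omega,\R^2)$ and $\tau\ge0$. Suppose $\lambda(t)=\kappa(t)e^{-2\tau t}$ where $0<\kappa(t)=o(t)$ and $\log\kappa(t)=o(t)$. Then
\[
\lim_{t\to\infty}\frac1t\,\N^\pm_{\Omega,tA}(\lambda(t))=\Phi_\Omega(\pm B,\tau).
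\]
\end{thm}

Nothing is assumed about $\partial\Omega$ or the topology of $\Omega$. Taking $\tau=0$ gives the first part of the next result, which contains Elton's theorem in view of \eqref{same:eq}.

\begin{cor}\label{range:cor}
Let $0<\lambda(t)=o(t)$. If $\log\lambda(t)=o(t)$ then \eqref{Elton:eq} holds for every $A\in L^2_\loc(\Omega,\R^2)$. Conversely, if \eqref{Elton:eq} holds for one $A$ with $0<\abs B(\Omega)<\infty$ then $\log\lambda(t)=o(t)$.
\end{cor}

The point at which $\Phi_\Omega(\pm B,\cdot)$ reaches zero governs the bottom of the spectrum. Let $\lambda_n^\pm(t)$ be the $n$th min-max value of the $\pm$ component of $\Pauli_{\Omega,tA}$.

\begin{cor}\label{ground:cor}
Set $\tau_\pm=\inf\{\osc u:u\in L^\infty(\Omega),\ \pm B+\Delta u\le0\}\in[0,\infty]$. Then $t^{-1}\log\lambda^\pm_n(t)\to-2\tau_\pm$ as $t\to\infty$, for each fixed $n$.
\end{cor}

Lower bounds for the ground state energy in terms of the oscillation of a scalar potential are due to Ekholm, Kova\v{r}\'{\i}k and Portmann \cite{EKP}. For regular positive fields the exact rate was found in \cite{HP1,HP2}, and finer asymptotics in \cite{BLRS}. Helffer, Kova\v{r}\'{\i}k and Sundqvist \cite{HKS} studied fields which change sign. They obtained upper and lower bounds which agree in special cases, and left the general rate open. Corollary \ref{ground:cor} settles that problem.

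For $\tau>0$ the work closest to Theorem \ref{main:thm} is that of Hitrik, Sj\"ostrand and Vogel \cite{HSV} (see also \cite{Be} for averaged results). They count the exponentially small singular values of $\overline\partial$ on a compact Riemann surface without boundary, and obtain a Weyl law in terms of a double obstacle problem when the field is smooth and $dB\neq0$ along $B^{-1}(0)$. We owe to \cite{HSV} the idea of choosing an auxiliary weight between two obstacles. Their argument uses Bergman kernel asymptotics and properties of the free boundary, which are not available for the fields considered here.

Our upper bounds rest on the following estimate.

\begin{thm}\label{CLR:thm}
There is an absolute constant $C_1$ such that
\[
\N^\pm_{\Omega,A}(\lambda)\le C_1\bigl(B_\pm(\Omega)+\lambda\abs\Omega\bigr)
\]
for all $\Omega$, all $A\in L^2_\loc(\Omega,\R^2)$ and all $\lambda>0$.
\end{thm}

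In particular the spectrum is discrete whenever $B$ is a finite measure. The corresponding bound in \cite{El} involves the $L\log L$ norm of $B$. (For bounds on $\R^2$ with an electric potential see \cite{BK}.)

Theorem \ref{CLR:thm} also lets us treat energies proportional to $t$. For $\Lambda>0$ and $b\neq0$ let
\[
\nu^-(b,\Lambda)=\frac{\abs b}{2\pi}\,\#\{m\in\Z:2\abs{mb}<\Lambda\},
\]
define $\nu^+$ in the same way with $\le$ in place of $<$, and put $\nu^\pm(0,\Lambda)=\Lambda/(2\pi)$.

\begin{thm}\label{Weyl:thm}
Suppose $B$ is a finite measure with Lebesgue decomposition $\Bac\,dx+\Bs$, and $\lambda(t)/t\to\Lambda>0$. Set $I^\pm(E)=\int_E\nu^\pm(\Bac,\Lambda)\,dx+\abs{\Bs}(E)/(2\pi)$. Then
\[
I^-(\Omega)\le\liminf_{t\to\infty}\frac1t\,\N_{\Omega,tA}(\lambda(t))\le\limsup_{t\to\infty}\frac1t\,\N_{\Omega,tA}(\lambda(t))\le I^+(\Omega).
\]
If $B\in L^1(\Omega)$ the same holds for $\N^{\min}$.
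\end{thm}

For fields in $L\log L$ which are continuous on an open set of full measure this is \cite[Theorem 1.1]{El}, where the question of the optimal regularity was raised. For the operator $\Pauli^{\min}$ used there the answer depends on the energy. Integrability is enough in Theorem \ref{Weyl:thm}, but for \eqref{Elton:eq} the power of the logarithm in $L\log L$ cannot be lowered.

\begin{thm}\label{counter:thm}
For each $\gamma\in(0,1)$ there are $q>0$ and a potential $A\in L^2(\D,\R^2)$ on the unit disc with $0<B\in L\log^\gamma L(\D)$ and $\N^{\min}_{\D,tA}\bigl(t(\log t)^{-q}\bigr)=o(t)$.
\end{thm}

\begin{rem}
For this potential and large $t$, comparison with Theorem \ref{main:thm} shows that $C_0^\infty$ is not a form core for $\Pauli_{\D,tA}$. The question of when $C_0^\infty$ is a core for the Pauli form was raised, on $\R^2$, in \cite[Section 2.1]{EV}.
\end{rem}

\begin{rem}[Constant field on a disc]
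Let $B=b>0$ on $\D$ and $0<\tau<b/4$. Then $\Phi_\D(B,\tau)=b\rho^2/2$, where $\rho\in(0,1)$ solves $4\tau=b(1-\rho^2+2\rho^2\log\rho)$. To see this, use smooth approximations to $\chi=\min\{1,\log\abs x/\log\rho\}$ in the first expression in \eqref{Phi:eq}. In the second use the radial $C^1$ function with $u=\tau$ for $\abs x\le\rho$ and $\Delta u=-b$ for $\abs x>\rho$.
\end{rem}

Section \ref{prelim:sec} deals with cores, gauge transformations and the duality in \eqref{Phi:eq}. Theorem \ref{CLR:thm} and the upper bound in Theorem \ref{main:thm} are proved in Section \ref{upper:sec}. Test functions for the lower bound are built in Section \ref{AZM:sec}, which ends with the proofs of the corollaries. Sections \ref{Weyl:sec} and \ref{counter:sec} contain the proofs of Theorems \ref{Weyl:thm} and \ref{counter:thm}.

\subsection*{Notation}

We identify $\R^2$ with $\C$ and write $\nabla^\perp=(-\nabla_2,\nabla_1)$. Thus $\Curl\nabla^\perp u=\Delta u$ and $\ipd B\chi=-\int A\cdot\nabla^\perp\chi$. We use $\D_r(x)$ for an open disc, dropping $r=1$ and $x=0$, and $\one_E$ for a characteristic function. The essential oscillation of $u$ is $\osc u$, and $u_\pm=\max\{\pm u,0\}$. Unmarked norms are those of $L^2$. The positive constants $c,C$ may change from line to line and never depend on $t$.

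\section{Preliminaries}\label{prelim:sec}

Complex conjugation gives $\N^-_{\Omega,A}=\N^+_{\Omega,-A}$, so we mostly consider the $+$ component. The space $\W(\Omega)$ is an algebra, contained in $L^p_\loc$ for all $p<\infty$. The Moser--Trudinger inequality states that, for a disc $D$ and $s\in W^{1,2}(D)$ with mean $s_D$,
\begin{equation}\label{MT:eq}
\frac1{\abs D}\int_De^{\abs{s-s_D}}\le C\exp\bigl(C\norm{\nabla s}^2_{L^2(D)}\bigr).
\end{equation}
Hence $e^s\in\W(\Omega)$ for every complex $s\in W^{1,2}_\loc(\Omega)$. Set
\[
\core_A(\Omega)=\{f\in\W(\Omega):\supp f\Subset\Omega,\ P_{A,+}f\in L^2\}.
\]
On this space $P_{A,+}$ is closable, as its adjoint is defined on $C_0^\infty(\Omega)$. By the variational principle $\N^+_{\Omega,A}(\lambda)$ is the supremum of the dimensions of subspaces of $\core_A(\Omega)$ on which $\norm{P_{A,+}f}^2<\lambda\norm f^2$ for $f\ne0$. The opposite inequality holds on a subspace of codimension at most $\N^+_{\Omega,A}(\lambda)$.

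If the open sets $G_j\subseteq\Omega$ are disjoint it follows that
\begin{equation}\label{bracket:eq}
\N^+_{\Omega,A}(\lambda)\ge\sum_j\N^+_{G_j,A}(\lambda),
\end{equation}
and likewise for $\N^{\min}$. For finitely many smooth real $\zeta_j$ with $\sum\zeta_j^2=1$ we have
\begin{equation}\label{IMS0:eq}
\norm{P_{A,\pm}f}^2=\sum_j\norm{P_{A,\pm}(\zeta_jf)}^2-\sum_j\norm{f\nabla\zeta_j}^2.
\end{equation}
If $\sum\abs{\nabla\zeta_j}^2\le L$ and $\Omega\cap\supp\zeta_j\subseteq G_j$ for open sets $G_j\subseteq\Omega$, this gives
\begin{equation}\label{IMS:eq}
\N^+_{\Omega,A}(\lambda)\le\sum_j\N^+_{G_j,A}(\lambda+L).
\end{equation}

Let $H_A$ be the Dirichlet magnetic Schr\"odinger operator, with form $\h_A(f)=\norm{(-i\nabla-A)f}^2$. When $B$ is bounded the Lichnerowicz formula and the diamagnetic inequality give
\begin{equation}\label{Lich:eq}
\norm{P_{A,\pm}f}^2=\h_A(f)\mp\int B\abs f^2,\qquad\h_A(f)\ge\norm{\nabla\abs f}^2
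\end{equation}
on $C_0^\infty(\Omega)$, and hence on the form domain of $H_A$.

The next lemma identifies our core with that of \cite{EV}; the use of $A_2$ weights comes from that paper.

\begin{lem}\label{core:lem}
Let $G\Subset\Omega$ be open and $s=(2\pi iz)^{-1}*\bigl((A_1+iA_2)\one_G\bigr)$. Then $e^{-s}C_0^\infty(G)$ is a dense subspace of $\core_A(G)$ in the graph norm. Furthermore \eqref{same:eq} holds.
\end{lem}

\begin{proof}
We have $\nabla s\in L^2(\R^2)$ and $i\nabla_+s=A_1+iA_2$ on $G$. So $\Delta\re s=B$ on $G$ and
\begin{equation}\label{conj:eq}
P_{A,+}(e^{-s}v)=-ie^{-s}\nabla_+v,\qquad v\in\W(G).
\end{equation}
By \eqref{MT:eq}, $\omega=\abs{e^{-s}}^2$ is an $A_2$ weight, so the maximal operator is bounded on $L^2(\omega)$ (see \cite[Chapter V]{St}). If $f\in\core_A(G)$ then $v=e^sf$ and $\nabla_+v$ lie in $L^2(\omega)$. Their mollifications converge in $L^2(\omega)$ by dominated convergence, which proves the density.

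Under either condition in \eqref{same:eq} $\re s$ is locally bounded in $G$. In the first case this is because the logarithmic potential of a compactly supported $L\log L$ function is locally bounded; in the second $s$ is continuous. The elements of $e^{-s}C_0^\infty(G)$ are then compactly supported functions in $W^{1,2}\cap L^\infty$. Any such function is the limit of its mollifications in the graph norm, and so lies in the form domain of $\Pauli^{\min}_{\Omega,A}$.
\end{proof}

\begin{lem}\label{smooth:lem}
Let $A_\epsilon$ be the standard mollification of $A$, with field $B_\epsilon$. Suppose $\N^+_{\Omega,A}(\lambda)\ge n$ for an integer $n$. If the open set $G\Subset\Omega$ is large enough then, for all small $\epsilon$, we have $\N^+_{G,A_\epsilon}(\lambda)\ge n$ and $(B_\epsilon)_\pm(G)\le B_\pm(\Omega)$.
\end{lem}

\begin{proof}
For large $G$ there is an $n$-dimensional test space in $\core_A(G)$. Define $s$ using a set $G'$ with $G\Subset G'\Subset\Omega$. By the previous proof we may take the test space to be $e^{-s}Y$ with $Y\subset C_0^\infty(G)$. On $G$, \eqref{conj:eq} holds for $A_\epsilon$ and the mollification $s_\epsilon$. Also $e^{-s_\epsilon}\to e^{-s}$ in $L^2(G)$, since the convergence holds almost everywhere and Jensen's inequality bounds $e^{-s_\epsilon}$ in $L^4(G)$. Thus $e^{-s_\epsilon}Y$ is a test space for $A_\epsilon$ when $\epsilon$ is small. The last claim holds because mollification preserves the condition $0\le\chi\le1$.
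\end{proof}

We next record the ``real gauge'' transformation of \cite{AC}, used as in \cite{EKP}.

\begin{lem}\label{gauge:lem}
Let $A'=A+\nabla^\perp u+\nabla\theta$ with real $u,\theta\in W^{1,2}_\loc(\Omega)$. Then
\begin{equation}\label{gauge:eq}
P_{A,+}(e^{u-i\theta}f)=e^{u-i\theta}P_{A',+}f,\qquad f\in\W(\Omega).
\end{equation}
If $u$ is bounded then $\N^+_{\Omega,A}(\lambda)\le\N^+_{\Omega,A'}(e^{2\osc u}\lambda)$, and the same holds with $A$ and $A'$ exchanged.
\end{lem}

\begin{proof}
The identity is the product rule. For bounded $u$ multiplication by $e^{u-i\theta}$ maps $\core_{A'}(\Omega)$ onto $\core_A(\Omega)$ and changes Rayleigh quotients by a factor of at most $e^{2\osc u}$.
\end{proof}

The case $u=0$ is ordinary gauge invariance. It also holds for $\Pauli^{\min}$, by the end of the proof of Lemma \ref{core:lem}. On a disc or a square two potentials with the same field differ by such a $\nabla\theta$.

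\begin{lem}\label{dual:lem}
The minimum in \eqref{Phi:eq} is attained and equals the supremum. If $u\in L^\infty(\Omega)$ and $(B+\Delta u)_+(\Omega)<\infty$ then $B+\Delta u$ is a Radon measure and $u\in W^{1,2}_\loc(\Omega)$.
\end{lem}

\begin{proof}
The function $\ipd B\chi+\int u\Delta\chi$ is affine in each of $\chi\in\mathcal X$ and $u$, and is continuous in $u$ on the convex weak-$*$ compact set $\{0\le u\le\tau\}$. The minimax theorem \cite{Fa} therefore gives $\min_u\sup_\chi=\sup_\chi\min_u$. As $\int\Delta\chi=0$ we have $\min_u\int u\Delta\chi=-\frac\tau2\norm{\Delta\chi}_{L^1}$, proving the first claim.

Let $m=B+\Delta u$ with $m_+(\Omega)<\infty$. If $\zeta\in\mathcal X$ equals $1$ on the support of a real test function $\chi$ with $\abs\chi\le1$, then $(\zeta\pm\chi)/2\in\mathcal X$. So $\abs{\ipd m\chi}\le2m_+(\Omega)-\ipd m\zeta$, and $m$ is a Radon measure. Now mollify $\Delta u=m-B$ and test against $\zeta^2u_\epsilon$ to get
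\[
\int\nabla u_\epsilon\cdot\nabla(\zeta^2u_\epsilon)=-\int\zeta^2u_\epsilon m_\epsilon-\int A_\epsilon\cdot\nabla^\perp(\zeta^2u_\epsilon).
\]
Since $u$ is bounded this gives $\norm{\zeta\nabla u_\epsilon}^2\le C(1+\norm{\zeta\nabla u_\epsilon})$ uniformly for small $\epsilon$.
\end{proof}

We will use the differentiation theorem for Radon measures, and the Vitali--Besicovitch \emph{covering theorem} in the following form (see \cite[Chapter 2]{Ma}). Let $m$ be a finite positive measure on $\Omega$, and suppose that for $m$-almost every $x$ all sufficiently small discs centred at $x$ have a given property. Then for each $\epsilon>0$ there are finitely many disjoint discs $D_j\Subset\Omega$ with that property and a compact $K\subset\bigcup D_j$ with $m(\Omega\setminus K)<\epsilon$.

\section{Upper Bounds}\label{upper:sec}

\subsection{Two estimates for Schr\"odinger operators}

For a bounded function $V\ge0$ let $\n(V)$ be the number of negative eigenvalues of $H_A-V$ on $\Omega$. In the next proof \eqref{Dor:eq} is a simple case of Dorronsoro's inequality \cite{Do}, and the magnetic field is removed by domination, as in \cite{R}.

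\begin{lem}\label{Sch:lem}
The following hold with an absolute constant $C$.
\begin{itemize}
\item[(i)] $\n(W)\le C\int_\Omega(1+W)^2$ for any bounded $W\ge0$.
\item[(ii)] If $V=\sum_{Q}\abs Q^{-1}\one_Q$, summed over $n$ distinct dyadic squares, then $\n(2V)\le Cn$.
\end{itemize}
\end{lem}

\begin{proof}
For bounded $V\ge0$ the diamagnetic inequality gives $\abs{(H_A+V)^{-1}f}\le(H_0+V)^{-1}\abs f$ (see \cite{HS}). In particular $(H_A+1)^{-1}$ is dominated by convolution with the kernel $R\in L^2(\R^2)$ of $(1-\Delta)^{-1}$. With $U=(1+W)\one_\Omega$ the Birman--Schwinger principle gives
\[
\n(W)\le\norm{U^{1/2}(H_A+1)^{-1}U^{1/2}}^2_{\mathrm{HS}}\le\iint U(x)R(x-y)^2U(y)\,dx\,dy\le\norm R^2\norm U^2.
\]

For (ii) let $\Pi_k$ be the orthogonal projection of $L^2(\R^2)$ onto the functions which are affine on each dyadic square of side $2^{-k}$. Then $\norm{f-\Pi_kf}\le\min\{\norm f,C4^{-k}\norm{\nabla^2f}\}$. Splitting $\widehat f$ at $\abs\xi=2^k$ we get, for $f\in W^{1,2}(\R^2)$,
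\begin{equation}\label{Dor:eq}
\sum_{k\in\Z}4^k\norm{f-\Pi_kf}^2\le C\int\sum_{k\in\Z}\min\{4^k,4^{-k}\abs\xi^4\}\,\abs{\widehat f(\xi)}^2\,d\xi\le C\norm{\nabla f}^2.
\end{equation}
Let $m\ge0$ and divide each $Q$ into $4^m$ equal squares; the $4^mn$ resulting dyadic squares are distinct. If $f$ is orthogonal to the affine functions on each of them then \eqref{Dor:eq} gives $\int V\abs f^2\le C4^{-m}\norm{\nabla f}^2$.

Set $T_A=V^{1/2}(H_A+V)^{-1}V^{1/2}$. Its non-zero eigenvalues are the non-zero max-min values of $\int V\abs f^2/(\h_A(f)+\int V\abs f^2)$. So $0\le T_0\le1$, and at most $3\cdot4^mn$ eigenvalues of $T_0$ exceed $C4^{-m}$. Summing over $m$ and using domination gives $\norm{T_A}^2_{\mathrm{HS}}\le\norm{T_0}^2_{\mathrm{HS}}\le Cn$. Finally, $\n(2V)$ is the number of eigenvalues of $T_A$ above $1/3$.
\end{proof}

\subsection{Proof of Theorem \ref{CLR:thm}}

We use a real gauge transformation to spread the positive part of the field over a controlled number of dyadic squares. The selection of squares is in the spirit of \cite{BS}.

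\begin{lem}\label{sweep:lem}
Let $\mu$ be a positive measure on $\R^2$ with bounded, compactly supported density and total mass $m$. There are a function $0\le u\in C^1(\R^2)$ with bounded laplacian, and a potential $V$ as in Lemma \ref{Sch:lem}(ii) with $n\le300m$, such that
\[
\mu+\Delta u\le V+1\quad\text{and}\quad\int_{\R^2}(e^{4u}-1)\le8m.
\]
\end{lem}

\begin{proof}
Put $\epsilon=\pi/100$ and choose $k_0\ge1$ so that every dyadic square of side $2^{-k_0}$ has mass at most $\epsilon$. We assign a length $\ell(y)$ to each $y\in\R^2$. For $k=k_0-1,\dots,0$ in turn, \emph{select} those dyadic squares of side $2^{-k}$ whose unassigned part has mass greater than $\epsilon$, and set $\ell=2^{-k}$ on that part. Set $\ell=1$ at the points left over at the end.

After stage $k$ each dyadic square of side $2^{-k}$ has unassigned mass at most $\epsilon$. So each selected square receives a mass in $(\epsilon,4\epsilon]$, and there are at most $m/\epsilon$ of them. Form $V$ from the selected squares and their eight neighbours of the same size; then $n\le9m/\epsilon\le300m$.

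Let $F(x)=\frac1{2\pi}\bigl(\log\abs x^{-1}-\frac12(1-\abs x^2)\bigr)\one_\D(x)$. Then $0\le F\le\frac1{2\pi}\log_+\abs x^{-1}$ and $\Delta F=\pi^{-1}\one_\D-\delta_0$. Define
\[
u(x)=\int F\Bigl(\frac{x-y}{\ell(y)}\Bigr)\,d\mu(y),\quad\text{so that}\quad
(\mu+\Delta u)(x)=\int_{\abs{x-y}<\ell(y)}\frac{d\mu(y)}{\pi\ell(y)^2}.
\]
Thus $\Delta u$ is bounded and $u\in C^1$. A selected square $Q$ contributes at most $4\epsilon/(\pi\abs Q)$ to the last integral, and only on $Q$ and its neighbours. The left over points contribute at most $9\epsilon/\pi$. Hence $\mu+\Delta u\le(36\epsilon/\pi)V+9\epsilon/\pi\le V+1$.

If $2^{-k}\le r<2^{1-k}\le1$ then $\D_r(x)$ meets at most $25$ dyadic squares of side $2^{-k}$, and in each the set $\{\ell>r\}$ has mass at most $\epsilon$. Also $\mu(\D_r(x))\le rJ(x)$ where $J(x)=\int_{\D(x)}\abs{x-y}^{-1}d\mu(y)$. With $a=25\epsilon=\pi/4$ we obtain
\begin{align*}
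u(x)&\le\frac1{2\pi}\int_0^1\mu\{y:\abs{x-y}<r<\ell(y)\}\,\frac{dr}r
\le\frac1{2\pi}\int_0^1\min\{a,rJ(x)\}\,\frac{dr}r\\
&\le\frac1{2\pi}\int_0^1\frac{2aJ(x)}{a+rJ(x)}\,dr=\frac14\log\Bigl(1+\frac{J(x)}a\Bigr).
\end{align*}
Since $\int J=2\pi m$ the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLR:thm}]
By Lemma \ref{smooth:lem} we may assume $A$ is smooth near $\overline\Omega$, and by scaling that $\lambda=1$. Apply Lemma \ref{sweep:lem} to $\mu=B_+\one_\Omega$ and set $A'=A+\nabla^\perp u$. Its field $B'$ is bounded and $B'\le V+1$ on $\Omega$.

Suppose $f\in C_0^\infty(\Omega)$ satisfies $\norm{P_{A,+}f}^2<\norm f^2$, and put $g=e^{-u}f$. As $u\ge0$, \eqref{Lich:eq} and \eqref{gauge:eq} give
\[
\h_{A'}(g)-\int B'\abs g^2=\norm{P_{A',+}g}^2\le\norm{P_{A,+}f}^2<\int e^{2u}\abs g^2.
\]
So $\h_{A'}(g)<\int(V+2e^{2u})\abs g^2$. Lemma \ref{Sch:lem}, applied with the potential $A'$, now gives
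\[
\N^+_{\Omega,A}(1)\le\n(2V)+\n(4e^{2u})\le Cm+C\int_\Omega e^{4u}\le C\bigl(B_+(\Omega)+\abs\Omega\bigr).\qedhere
\]
\end{proof}

\subsection{The sharp constant}

To replace $C_1$ by $1/(2\pi)$ we apply Theorem \ref{CLR:thm} to the opposite spin and then count Aharonov--Casher zero modes.

\begin{prop}\label{disc:prop}
There is an absolute constant $C_2$ such that, for any disc $D$, any $A\in L^2_\loc(D,\R^2)$ and $\lambda>0$,
\[
\N^+_{D,A}(\lambda)\le\frac1{2\pi}B_+(D)+C_2\bigl(B_-(D)+\lambda\abs D+1\bigr).
\]
\end{prop}

\begin{proof}
By Lemma \ref{smooth:lem} and scaling we may assume $D=\D$ and $A$ is smooth near $\overline\D$. Fix smooth real $\zeta_1,\zeta_2$ with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1\in C_0^\infty(\D_2)$ and $\zeta_1=1$ on $\D$. Then $\abs{\nabla\zeta_1}^2+\abs{\nabla\zeta_2}^2\le L\one_{\D_2}$ for an absolute constant $L$. Put $b=\lambda+L$ and extend $B$ by $b$ on $\D_2\setminus\D$ and by $0$ outside $\D_2$. Let $\phi=(2\pi)^{-1}\log\abs\cdot*B$. After a gauge transformation $A=\nabla^\perp\phi$, which is defined on $\R^2$. Write $P_\pm=P_{A,\pm}$.

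For $y\in C_0^\infty(\R^2)$, \eqref{Lich:eq} gives $\norm{P_-(\zeta_2y)}^2\ge b\norm{\zeta_2y}^2_{L^2(\D_2)}$. By Theorem \ref{CLR:thm} on $\D_2$ we have $\norm{P_-(\zeta_1y)}^2\ge b\norm{\zeta_1y}^2$ for $y$ in a subspace $Y\subseteq C_0^\infty(\R^2)$ of codimension $d\le C_1(B_-(\D)+4\pi b)$. Then \eqref{IMS0:eq} gives
\begin{equation}\label{gap:eq}
\norm{P_-y}^2\ge\lambda\norm y^2_{L^2(\D_2)},\qquad y\in Y.
\end{equation}
Let $Z$ be the orthogonal complement of $P_-Y$ in $L^2(\R^2)$. For $f\in C_0^\infty(\D)$ and $y\in Y$, \eqref{gap:eq} gives
\[
\abs{\ipd f{P_-y}}=\abs{\ipd{P_+f}y}\le\lambda^{-1/2}\norm{P_+f}\,\norm{P_-y}.
\]
If $f\perp Z$ then $f\in\overline{P_-Y}$, and it follows that $\lambda\norm f^2\le\norm{P_+f}^2$. Therefore
\[
\N^+_{\D,A}(\lambda)\le\dim Z\le d+\dim\{g\in L^2(\R^2):P_+g=0\}.
\]
For such a $g$ the function $e^\phi g$ is entire. At infinity $\phi=\beta\log\abs z+O(1)$, where $2\pi\beta=\int B\le B_+(\D)+3\pi b$. So $e^\phi g$ is a polynomial of degree less than $\beta-1$, and the last dimension is at most $\max\{\beta,0\}$.
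\end{proof}

\begin{prop}\label{upper:prop}
If $\tau\ge0$ and $0<\kappa(t)=o(t)$ then
\[
\limsup_{t\to\infty}\frac1t\,\N^+_{\Omega,tA}\bigl(\kappa(t)e^{-2\tau t}\bigr)\le\Phi_\Omega(B,\tau).
\]
\end{prop}

\begin{proof}
Assume the right hand side is finite and let $u$ be a minimiser in \eqref{Phi:eq}. By Lemmas \ref{dual:lem} and \ref{gauge:lem} we may replace $A$ by $A+\nabla^\perp u$ and $\tau$ by $0$. Then $B$ is a Radon measure with $B_+(\Omega)<\infty$.

Let $\epsilon>0$. Since $B_+$ and $B_-$ are mutually singular, $B_-(D)\le\epsilon B_+(D)$ for all small discs $D$ centred at $B_+$-almost any point. Take discs $D_j$ with this property and a compact set $K$ from the covering theorem for $B_+$. Apply \eqref{IMS:eq} to the cover formed by the $D_j$ and $\Omega\setminus K$; the constant $L$ does not depend on $t$. Proposition \ref{disc:prop} on each $D_j$ and Theorem \ref{CLR:thm} on $\Omega\setminus K$ give
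\[
\limsup_{t\to\infty}\frac1t\,\N^+_{\Omega,tA}(\kappa(t))\le\Bigl(\frac1{2\pi}+C_2\epsilon\Bigr)B_+(\Omega)+C_1\epsilon.
\]
Now let $\epsilon\to0$.
\end{proof}

\section{Approximate Zero Modes}\label{AZM:sec}

We first construct states of energy $t^{-2}$ for bounded fields. A real gauge transformation then turns an arbitrary field into a bounded one, in such a way that these states, once corrected, can be transformed back with an exponential gain.

\subsection{Bounded fields}

\begin{lem}\label{seed:lem}
If $B\in L^\infty(\Omega)$ then $\liminf_{t\to\infty}t^{-1}\N^+_{\Omega,tA}(t^{-2})\ge B_+(\Omega)/(2\pi)$.
\end{lem}

\begin{proof}
Fix $0<\rho<\rho_1<\rho_2<1$ and a radial $\zeta\in C_0^\infty(\D)$ equal to $1$ on $\D_{\rho_2}$. For $\beta>0$ consider the potential $\nabla^\perp(\beta\abs z^2/2)$ on $\D$ and the functions $f_k=\zeta z^ke^{-\beta\abs z^2/2}$, $0\le k\le\rho^2\beta$. These are mutually orthogonal, and so are the functions $P_+f_k=-i(\nabla_+\zeta)z^ke^{-\beta\abs z^2/2}$. For $x\ge\rho$ the logarithmic derivative of $p_k(x)=x^{2k}e^{-\beta x^2}$ is at most $-2\beta(x-\rho)$. With $c_0=2(\rho_1-\rho)(\rho_2-\rho_1)$ it follows that
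\[
\norm{P_+f_k}^2\le Cp_k(\rho_2)\le Ce^{-c_0\beta}p_k(\rho_1)\le Ce^{-c_0\beta}\norm{f_k}^2.
\]
By scaling, if $A'$ has constant field $b>0$ on a disc $D$ of radius $r$ then
\begin{equation}\label{const:eq}
\N^+_{D,tA'}(Cr^{-2}e^{-c_0\beta})\ge\rho^2\beta,\qquad\beta=tbr^2/2.
\end{equation}

Now let $x$ be a Lebesgue point of $B$ with $b=B(x)>0$, and let $D=\D_r(x)$. The solution $u\in W^{1,2}_0(D)$ of $\Delta u=b-B$ satisfies $\norm u_{L^\infty}\le Cr\norm{B-b}_{L^2(D)}=o(r^2)$. So for small $r$ we have $\osc u\le c_0br^2/8$ and $\rho B_+(D)\le b\abs D$. Lemma \ref{gauge:lem} and \eqref{const:eq}, with $A'=A+\nabla^\perp u$, then give
\[
\N^+_{D,tA}(t^{-2})\ge\N^+_{D,tA}(Cr^{-2}e^{-c_0\beta/2})\ge\rho^3\,\frac t{2\pi}B_+(D)
\]
for large $t$. Apply the covering theorem to $B_+$, use \eqref{bracket:eq} and let $\rho\to1$.
\end{proof}

\subsection{Reduction to a bounded field}

Fix $\tau\ge0$, $\chi\in\mathcal X$ and $\delta>0$, and set $\sigma=\tau+2\delta$. Choose a smoothly bounded open set $G$ with $\supp\chi\subset G\Subset\Omega$. After a gauge transformation on $G$ we may assume $A\in L^2(G)$ and $\Div A=0$ in $G$. The function $u$ below solves a penalised double obstacle problem.

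\begin{lem}\label{obst:lem}
There is a real $u\in W_0^{1,2}(G)$ such that $A'=A+\nabla^\perp u$ and $B'=B+\Delta u$ have the following properties.
\begin{itemize}
\item[(i)] $B'\in L^\infty(G)$ and $A'$ is continuous in $G$.
\item[(ii)] Almost everywhere, $u>\sigma$ where $B'>0$ and $u<0$ where $B'<0$.
\item[(iii)] $\int\chi B'\ge\ipd B\chi-\frac\sigma2\norm{\Delta\chi}_{L^1}-\delta$.
\item[(iv)] There is an open set $G'$ with $\supp\chi\subset G'\Subset G$ such that $w=(u-\delta)_+\one_{G'}$ belongs to $W^{1,2}(G)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d(s)=\dist(s,[0,\sigma])$ and $j=(1+d^2)^{1/2}-1$, a convex $C^1$ function with $\abs{j'}\le1$. For $M>0$ let $u$ minimise
\[
\frac12\norm{A+\nabla^\perp u}^2_{L^2(G)}+M\int_Gj(u)
\]
over $W_0^{1,2}(G)$. The Euler--Lagrange equation is $B'=Mj'(u)$, which gives (ii) and $\abs{B'}\le M$. As $\Div A'=0$, interior elliptic regularity gives the rest of (i).

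Comparison with $u=0$ shows $M\int j(u)\le\frac12\norm A^2_{L^2(G)}$, so $\int d(u)\to0$ as $M\to\infty$. Now
\[
\int\chi B'=\ipd B\chi+\int u\Delta\chi\ge\ipd B\chi-\frac\sigma2\norm{\Delta\chi}_{L^1}-\norm{\Delta\chi}_{L^\infty}\int d(u),
\]
and we fix $M$ large enough for (iii) to hold.

For $s\le s_0$, with $s_0$ small, the sets $G_s=\{x\in G:\dist(x,\partial G)>s\}$ are smoothly bounded and contain $\supp\chi$. For almost every such $s$ the one-dimensional Sobolev inequality gives $\sup_{\partial G_s}u^2\le C\int_{\partial G_s}\abs u(\abs u+\abs{\nabla u})$. Hence, by Hardy's inequality,
\[
\int_0^{s_0}\sup_{\partial G_s}u^2\,\frac{ds}s\le C\int_G\frac{\abs u\,(\abs u+\abs{\nabla u})}{\dist(x,\partial G)}<\infty.
\]
So for some $s$ the trace of $u$ on $\partial G_s$ is at most $\delta$, and (iv) holds with $G'=G_s$.
\end{proof}

\subsection{Test functions}

Keep the notation of Lemma \ref{obst:lem}. Write $P_\pm=P_{tA',\pm}$ and $E=\{x\in G':B'(x)>0\}$. Using a variant of H\"ormander's $L^2$ method we correct a state of small energy so that it becomes an exact solution wherever $B'\ge0$.

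\begin{lem}\label{correct:lem}
For large $t$ there is a linear map $f\mapsto g$ on $C_0^\infty(G')$ with the following property. If $\norm{P_+f}\le t^{-1}\norm f$ then $g\in W^{1,4}_\loc(G)$, $P_+g=0$ almost everywhere on $\{B'\ge0\}$, and
\[
\norm g_{L^2(E)}\ge ct^{-1/2}\norm f,\qquad\norm g_{L^\infty(G')}\le Ct^2\norm f.
\]
\end{lem}

\begin{proof}
By \eqref{Lich:eq} and Sobolev's inequality the form $\mathbf q$ of $H_{tA'}+tB'_+$ on $G$ satisfies
\[
\mathbf q(y)=\norm{P_-y}^2+t\int_GB'_-\abs y^2\quad\text{and}\quad\mathbf q(y)\ge\norm{\nabla\abs y}^2\ge c\norm y^2_{L^4}.
\]
Set $y=(H_{tA'}+tB'_+)^{-1}P_+f$ and $g=f-P_-y$. The first formula shows that $P_+P_-y+tB'_-y=P_+f$ as distributions, so
\[
P_+g=tB'_-y.
\]
Also $\mathbf q(y)=\ipd y{P_+f}\le C\mathbf q(y)^{1/2}\,t^{-1}\norm f$. Therefore
\begin{equation}\label{gf:eq}
\norm{g-f}\le Ct^{-1}\norm f\quad\text{and}\quad\norm{P_+g}_{L^4}\le C\norm f.
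\end{equation}
Using \eqref{Lich:eq} again, with Poincar\'e's inequality,
\[
t\norm{B'}_{L^\infty}\norm f^2_{L^2(E)}\ge t\int B'\abs f^2=\h_{tA'}(f)-\norm{P_+f}^2\ge(c-t^{-2})\norm f^2.
\]
Together with \eqref{gf:eq} this gives the lower bound on $E$ for large $t$.

Finally $\nabla_+g=iP_+g+it(A_1'+iA_2')g$, where $A'$ is locally bounded. The interior estimate for the elliptic operator $\nabla_+$ bounds $g$ locally in $W^{1,2}\subset L^4$ by $Ct\norm f$. A second application bounds it locally in $W^{1,4}\subset L^\infty$ by $Ct^2\norm f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thm}]
It is enough to consider the $+$ component, and Proposition \ref{upper:prop} gives the upper bound. By Lemma \ref{seed:lem} for $A'$ on $G'$, and \eqref{same:eq}, there are spaces $X_t\subset C_0^\infty(G')$ on which $\norm{P_+f}\le t^{-1}\norm f$, with
\[
\liminf_{t\to\infty}\frac1t\dim X_t\ge\frac1{2\pi}B'_+(G')\ge\frac1{2\pi}\int\chi B'.
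\]
For $f\in X_t$ take $g$ from Lemma \ref{correct:lem} and set
\[
\widetilde f=(e^{tw}-1)g.
\]
This is a compactly supported element of $\W(G)$ which depends linearly on $f$. Since $P_{tA,+}=P_++it\nabla_+u$,
\[
P_{tA,+}\widetilde f=(e^{tw}-1)\bigl(P_+g+it(\nabla_+u)g\bigr)-ite^{tw}(\nabla_+w)g.
\]
Almost everywhere on $\{w>0\}$ we have $\nabla u=\nabla w$ and $u>0$; the latter gives $B'\ge0$ and so $P_+g=0$. Almost everywhere on $\{w=0\}$ we have $\nabla w=0$. In both cases
\[
P_{tA,+}\widetilde f=-it(\nabla_+w)g.
\]
Thus $\widetilde f\in\core_{tA}(G)$ and $\norm{P_{tA,+}\widetilde f}\le t\norm{\nabla w}\,\norm g_{L^\infty(G')}\le Ct^3\norm f$.

On the other hand $w\ge\tau+\delta$ on $E$, so $\norm{\widetilde f}\ge ct^{-1/2}e^{(\tau+\delta)t}\norm f$ for large $t$. The functions $\widetilde f$ therefore form a space of dimension $\dim X_t$ on which
\[
\norm{P_{tA,+}\widetilde f}^2\le Ct^7e^{-2(\tau+\delta)t}\norm{\widetilde f}^2.
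\]
Since $\log\kappa(t)=o(t)$ the factor on the right is eventually less than $\lambda(t)$. By \eqref{bracket:eq} and Lemma \ref{obst:lem}(iii),
\[
\liminf_{t\to\infty}\frac1t\,\N^+_{\Omega,tA}(\lambda(t))\ge\frac1{2\pi}\Bigl(\ipd B\chi-\frac{\tau+2\delta}2\norm{\Delta\chi}_{L^1}-\delta\Bigr).
\]
Let $\delta\to0$ and take the supremum over $\chi\in\mathcal X$.
\end{proof}

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{range:cor}]
Only the converse remains. Given $\epsilon>0$ choose $\zeta\in\mathcal X$ with $\int(1-\zeta)\,d\abs B<\epsilon$. For $\chi\in\mathcal X$ Poincar\'e's inequality gives $\abs{\ipd B{\zeta\chi}}\le C_\zeta\norm{\nabla\chi}$, while $\norm{\nabla\chi}^2=-\int\chi\Delta\chi\le\frac12\norm{\Delta\chi}_{L^1}$. Hence $2\pi\Phi_\Omega(\pm B,\tau)\le\epsilon+C_\zeta^2/(4\tau)$. The convex function $\Phi_\Omega(B,\tau)+\Phi_\Omega(-B,\tau)$ thus tends to $0$ as $\tau\to\infty$. For each $\tau>0$ it is therefore strictly below its value $\abs B(\Omega)/(2\pi)$ at $0$.

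If $\log\lambda(t)$ is not $o(t)$ then, for some $\tau>0$, we have $\lambda(t)\le e^{-2\tau t}$ along a sequence $t\to\infty$. Theorem \ref{main:thm} shows that \eqref{Elton:eq} fails along this sequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ground:cor}]
Consider the $+$ component. If $\tau>\tau_+$ there is a $u$ with $\osc u\le\tau$ and $B+\Delta u\le0$. Lemmas \ref{dual:lem} and \ref{gauge:lem} and Theorem \ref{CLR:thm} give $\N^+_{\Omega,tA}(\lambda)\le C_1\abs\Omega e^{2\tau t}\lambda$, so $\lambda_1^+(t)\ge ce^{-2\tau t}$.

If $0\le\tau<\tau_+$ then $\Phi_\Omega(B,\tau)>0$, because the minimum in \eqref{Phi:eq} is attained. Theorem \ref{main:thm} then gives $\lambda_n^+(t)<e^{-2\tau t}$ for large $t$. When $\tau_+=0$ the upper bound $\lambda_n^+(t)=O(t^2)$, obtained from fixed test functions, is enough.
\end{proof}

\section{General Asymptotics}\label{Weyl:sec}

We follow the localisation scheme of \cite{CdV} and \cite{El}, with a compactness argument in place of the continuity of $B$. Let $\N_{R,b}$ be the counting function for the constant field $b$ on a square of side $R$. By \cite[Theorem 3.1]{CdV} (see also \cite[Proposition 3.1]{El}), for $\lambda>0$,
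\begin{equation}\label{CdV:eq}
R^{-2}\N_{R,b}(\lambda)\le\nu^+(b,\lambda)\quad\text{and}\quad\liminf_{R\to\infty}R^{-2}\N_{R,b}(\lambda)\ge\nu^-(b,\lambda).
\end{equation}

\subsection{Nearly constant fields}

\begin{lem}\label{stable:lem}
Given $R$, $b$ and $0<\lambda<\lambda'$ there is a $\delta>0$ with the following property. If $Q$ is an open square of side $R$, $A\in L^2(Q)$ and $\abs{B-b}(Q)\le\delta$, then $\N^{\min}_{Q,A}(\lambda)\ge\N_{R,b}(\lambda)$ and $\N_{Q,A}(\lambda)\le\N_{R,b}(\lambda')$.
\end{lem}

\begin{proof}
Take any sequence $A^n$ with $\delta_n=\abs{B^n-b}(Q)\to0$. It suffices to prove the inequalities for the $+$ components when $n$ is large. Let $A^0$ be a linear potential with field $b$, and let $\phi_n\in W_0^{1,2}(Q)$ solve $\Delta\phi_n=B^n-b$. We may assume $A^n=A^0+\nabla^\perp\phi_n$. As $\phi_n$ is a Green potential,
\[
\abs{\phi_n(x)}\le\frac1{2\pi}\int_Q\log\frac{2R}{\abs{x-y}}\,d\abs{B^n-b}(y).
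\]
So $e^{\abs{\phi_n}}\to1$ in $L^p(Q)$ for all $p<\infty$, by Jensen's inequality. Testing the equation against the truncation of $\phi_n$ at $\pm1$ gives $\int_{\{\abs{\phi_n}<1\}}\abs{\nabla\phi_n}^2\le\delta_n$.

Let $k(s)=(1-\abs s)_+$ and $f\in C_0^\infty(Q)$. The functions $k(\phi_n)f\in W^{1,2}\cap L^\infty$ lie in the minimal form domain and converge to $f$ in $L^2$, while
\[
P_{A^n,+}(k(\phi_n)f)=k(\phi_n)P_{A^0,+}f-i(k+k')(\phi_n)(\nabla_+\phi_n)f\to P_{A^0,+}f
\]
in $L^2$. Applying this to a test space for $A^0$ gives the first inequality.

Next suppose $f_n\in\core_{A^n}(Q)$ with $f_n$ and $P_{A^n,+}f_n$ bounded in $L^2$. By \eqref{gauge:eq}, $g_n=e^{\phi_n}f_n$ satisfies $P_{A^0,+}g_n=e^{\phi_n}P_{A^n,+}f_n$. Hence $\nabla_+g_n$ is bounded in $L^{3/2}$. By the Calder\'on--Zygmund inequality $g_n$ is bounded in $W_0^{1,3/2}(Q)$, which embeds compactly in $L^4$. Along a subsequence we therefore have $f_n\to f$ in $L^2$ and $P_{A^n,+}f_n\to P_{A^0,+}f$ weakly in $L^2(\R^2)$, all functions being extended by zero. In particular $f\in W^{1,2}_0(Q)$.

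If $\N^+_{Q,A^n}(\lambda)\ge d$ for infinitely many $n$, apply this to orthonormal bases of $d$-dimensional test spaces. The limits span a $d$-dimensional space on which $\norm{P_{A^0,+}f}^2\le\lambda\norm f^2$, so $d\le\N^+_{Q,A^0}(\lambda')$.
\end{proof}

\begin{lem}\label{Weyldisc:lem}
Let $\lambda(t)/t\to\Lambda>0$. Given $b\in\R$ and $\epsilon>0$ there is a $\delta>0$ such that, for any disc $D\Subset\Omega$ with $\abs{B-b}(D)\le\delta^2\abs D$ and all large $t$,
\[
(\nu^-(b,\Lambda)-\epsilon)\,t\abs D\le\N^{\min}_{D,tA}(\lambda(t))\le\N_{D,tA}(\lambda(t))\le(\nu^+(b,\Lambda)+\epsilon)\,t\abs D.
\]
\end{lem}

\begin{proof}
We choose a small $\eta>0$, then a large $R$, and then a small $\delta$. Dilation by $t^{1/2}$ gives a disc $D_t$ of area $t\abs D$ and a field $B_t$ with $\abs{B_t-b}(D_t)\le\delta^2\abs{D_t}$. The energy becomes $\lambda(t)/t$, which is eventually within $\eta$ of $\Lambda$. Tile the plane by squares of side $R$, and call $Q$ good if $Q\subset D_t$ and $\abs{B_t-b}(Q)\le\delta$. The good squares cover all of $D_t$ except for a proportion of at most $R^2\delta+o(1)$. By Lemma \ref{stable:lem} each contributes at least $\N_{R,b}(\Lambda-\eta)$ in \eqref{bracket:eq}. The lower bound follows from \eqref{CdV:eq} and the left continuity of $\nu^-(b,\cdot)$.

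Let $K$ be the union of the closed squares of side $R-2R^{1/2}$ concentric with the good ones. Apply \eqref{IMS:eq} to the good squares and $D_t\setminus K$, with $L=C/R\le\eta$. By Lemma \ref{stable:lem} and \eqref{CdV:eq} the good squares contribute at most $\nu^+(b,\Lambda+3\eta)\abs{D_t}$. By Theorem \ref{CLR:thm} the set $D_t\setminus K$ contributes at most
\[
C\bigl[(\abs b+\Lambda)\bigl(4R^{-1/2}+R^2\delta+o(1)\bigr)+\delta^2\bigr]\abs{D_t}.
\]
The upper bound follows since $\nu^+(b,\cdot)$ is right continuous.
\end{proof}

\subsection{Proof of Theorem \ref{Weyl:thm}}

Let $m=dx+\abs B$, so $I^\pm\le Cm$, and fix $\epsilon>0$. We claim that for $m$-almost every $x$ all small discs $D$ centred at $x$ satisfy
\begin{equation}\label{local:eq}
I^-(D)-\epsilon m(D)\le\frac1t\,\N_{D,tA}(\lambda(t))\le I^+(D)+\epsilon m(D)\quad\text{for large $t$.}
\end{equation}
At Lebesgue-almost every $x$, with $b=\Bac(x)$, we have $\abs{B-b}(D)=o(\abs D)$ and $I^\pm(D)=(\nu^\pm(b,\Lambda)+o(1))\abs D$ as $D$ shrinks. Lemma \ref{Weyldisc:lem} then gives \eqref{local:eq}, for both $\N$ and $\N^{\min}$.

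At $(\Bs)_+$-almost every $x$ the quantities $\abs D$, $\int_D\abs{\Bac}$ and $B_-(D)$ are $o(B_+(D))$, so $2\pi I^\pm(D)=(1+o(1))B_+(D)$. The lower bound in \eqref{local:eq} now follows from Theorem \ref{main:thm} with $\tau=0$ and $\kappa=1$. The upper bound follows from Proposition \ref{disc:prop} for $\N^+$ and Theorem \ref{CLR:thm} for $\N^-$. The case of $(\Bs)_-$ is symmetric, which proves the claim.

Take discs $D_j$ satisfying \eqref{local:eq} and a compact set $K$ from the covering theorem for $m$. Use \eqref{bracket:eq} for the lower bound, and \eqref{IMS:eq} with Theorem \ref{CLR:thm} on $\Omega\setminus K$ for the upper bound. This gives the required inequalities up to an error $C\epsilon$. If $B\in L^1(\Omega)$ only points of the first kind are needed, so the argument also covers $\N^{\min}$.\qed

\section{A Counterexample}\label{counter:sec}

If $A=\nabla^\perp\phi$ and $f\in C_0^\infty$ then $e^{t\phi}f$ vanishes wherever $\phi=-\infty$. We arrange for such conditions to hold on a dense set and to survive the closure of the form. (For related phenomena for $\overline\partial$ with $L^2$ coefficients see \cite{BBC}.)

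Fix $0<\alpha<\min\{1/2,1-\gamma\}$. On $\D_6$ set $L(x)=\log(20/\abs x)$ and $\phi_0=-L^\alpha$. Then
\[
\abs{\nabla\phi_0}=\alpha\abs x^{-1}L^{\alpha-1}\in L^2\quad\text{and}\quad0<\Delta\phi_0=\alpha(1-\alpha)\abs x^{-2}L^{\alpha-2}\in L\log^\gamma L.
\]
Let $\Gamma_j=2^{-j}\Z^2\cap\D_3$ and $m_j=j^{-2}4^{-j}$, so $\sum_jm_j\,\#\Gamma_j<\infty$. On $\D_3$ define
\[
\phi=\sum_{j\ge1}m_j\sum_{y\in\Gamma_j}\phi_0(\cdot-y),\qquad A=\nabla^\perp\phi.
\]
The triangle inequality gives $A\in L^2$ and $0<B\in L\log^\gamma L$. All terms are negative, so $\phi(x)\to-\infty$ as $x\to y\in\Gamma_j$.

Put $q=3/\alpha$. For large $t$ choose $j$ with $4^{j-1}<t\log t\le4^j$; then $tm_j\asymp(\log t)^{-3}$. Set $r=2^{-j}M$, where $M$ is an integer fixed in the next proof. Consider the discs $D=\D_r(x)$, $x\in r\Z^2$, which meet $\D$. They cover $\D$, and their doubles $D^*=\D_{2r}(x)$ overlap at most $25$ times. Call $D$ \emph{good} if $tB(D^*)\le\pi/2$ and \emph{bad} otherwise. Write $P=P_{tA,+}$.

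\begin{lem}\label{cell:lem}
For a suitable $M$ and large $t$ the inequality
\begin{equation}\label{cell:eq}
\norm f_{L^2(D)}\le Cr(\log t)^{q/2}\norm{Pf}_{L^2(D^*)}+\tfrac1{10}\norm f_{L^2(D^*)}
\end{equation}
holds for all $f\in C_0^\infty(\D)$ if $D$ is good. If $D$ is bad it holds on a subspace of codimension at most $CtB(D^*)$.
\end{lem}

\begin{proof}
Rescale so that $D=\D$ and $D^*=\D_2$, keeping the names $f$, $\phi$ and $P$. Let $\mu=t\Delta\phi$, which has mass $tB(D^*)$ on $\D_2$. Fix a real $\zeta\in C_0^\infty(\D_2)$ with $\zeta=1$ on $\D_{3/2}$, $\abs\zeta\le1$ and $\abs{\nabla\zeta}\le3$.

By Theorem \ref{CLR:thm}, $30\norm{\zeta f}\le\norm{P(\zeta f)}$ on a subspace of codimension at most $C(\mu(\D_2)+1)$. This gives the claim for bad discs.

Suppose $D$ is good; for the rest of the proof unmarked norms are taken on $\D_2$. Set
\[
\psi(z)=\frac1{2\pi}\int_{\D_2}\log\frac{\abs{z-y}}4\,d\mu(y)\le0.
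\]
As $\mu(\D_2)\le\pi/2$, Jensen's inequality bounds $\norm{e^{-\psi}}_{L^4(\D)}$ by an absolute constant. Write the harmonic function $t\phi-\psi$ as $\re H$ with $H$ holomorphic, and put $v=e^{t\phi-H}f$. Then $\abs v=e^\psi\abs f$ and $\abs{\nabla_+v}=e^\psi\abs{Pf}$. The Cauchy--Pompeiu formula gives $\zeta v=v_1+v_2$, where
\[
v_1=(2\pi z)^{-1}*(\zeta\nabla_+v)\quad\text{and}\quad v_2=(2\pi z)^{-1}*(v\nabla_+\zeta).
\]
With absolute constants, $\norm{v_1}_{L^4(\D)}\le C\norm{Pf}$ and $\norm{\nabla v_2}_{L^\infty(\D)}\le C\norm f$.

The part of $\Gamma_j$ in $D$ has become $M^{-1}\Z^2\cap\D$; let $y$ be one of these points. On $\D(y)$ we have $\mu\ge tm_j\Delta[\phi_0(r(\cdot-y))]$. Keeping only this radial part of $\mu$ in the definition of $\psi$ gives
\[
\psi(z)\le tm_j\bigl[L(r)^\alpha-L(r(z-y))^\alpha\bigr],\qquad\abs{z-y}<1.
\]
Since $tm_jL(r)^\alpha\le1$ for large $t$,
\[
\int_{\D_2}\frac{e^{2\psi(z)}}{\abs{z-y}^2}\,dz\le C+C\int_0^\infty e^{-2tm_js^\alpha}\,ds\le C(\log t)^q.
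\]
So the integral defining $v_1(y)$ converges absolutely, and $\abs{v_1(y)}\le C(\log t)^{q/2}\norm{Pf}$.

As $f$ is bounded, $v(z)\to0$ as $z\to y$. Test $\nabla_+(\zeta v)$ against $(y-z)^{-1}$, cut off smoothly within distance $\epsilon$ of $y$. The result is $O(\sup_{\D_\epsilon(y)}\abs v)$, so letting $\epsilon\to0$ gives $v_1(y)+v_2(y)=0$. Every point of $\D$ is within $2/M$ of some such $y$, and therefore
\[
\norm{v_2}_{L^\infty(\D)}\le C(\log t)^{q/2}\norm{Pf}+CM^{-1}\norm f.
\]
The last constant is absolute, and $\norm f_{L^2(\D)}\le\norm{e^{-\psi}}_{L^4(\D)}\norm{v_1+v_2}_{L^4(\D)}$. Fixing $M$ large and scaling back gives \eqref{cell:eq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter:thm}]
There are $O(t)$ bad discs, so the union $U_t$ of their doubles has area $O(tr^2)=O(1/\log t)$. Since $B\in L^1$ we get $B(U_t)\to0$. Thus \eqref{cell:eq} holds for all $D$ simultaneously on a subspace of $C_0^\infty(\D)$ of codimension at most $CtB(U_t)=o(t)$. On this subspace, squaring and summing gives
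\[
\norm f^2\le Cr^2(\log t)^q\norm{Pf}^2+\tfrac12\norm f^2,
\]
so $\norm{Pf}^2\ge ct(\log t)^{1-q}\norm f^2$. The $+$ component of $\Pauli^{\min}_{\D,tA}$ therefore has $o(t)$ eigenvalues below $t(\log t)^{-q}$. As $B>0$, Theorem \ref{CLR:thm} gives the same for the $-$ component.
\end{proof}

\end{document}
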